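\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vr}{\varrho}
\newcommand{\hr}{\widehat{\varrho}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hcA}{\widehat{\mathcal{A}}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\proofend}{\hfill$\Box$}
\numberwithin{equation}{section}

\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
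\newtheorem{Cor}[Lem]{Corollary.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}
\newtheorem{Ex}[Lem]{Example.}

\begin{document}

\begin{center}
{\bfseries\Large Necessary and sufficient conditions for stable convergence\\[1mm]
of conditional least squares estimators\\[1mm]
for supercritical CBI processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the conditional least squares estimators of the drift parameters of a supercritical continuous state and continuous time branching process with immigration, observed at integer times, when the branching and immigration mechanisms are only assumed to have finite means. We characterize stable convergence under deterministic normalizations and find all the limits. In the presence of branching noise they are mixtures of normal, stable or semistable laws. We also decide when the estimator of the immigration mean is consistent.
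\end{abstract}

\section{Introduction}

Estimating the growth rate of a branching process from its generation sizes is a classical problem, see Guttorp \cite{Gut}. In the supercritical case the limit laws are usually mixtures. The natural mode of convergence is then stable convergence, because it allows one to pass from deterministic to random scalings. H\"ausler and Luschgy \cite[Chapter 10]{HL} developed this approach for Galton--Watson processes with finite variance. In this paper we determine exactly when such a limit theorem holds for the conditional least squares (CLS) estimators of a continuous state and continuous time branching process with immigration (CBI process).

A CBI process with finite branching and immigration means solves
\begin{equation}\label{SDE}
\begin{split}
X_t=X_0&+\int_0^t(a+BX_s)\,\dd s+\int_0^t\sqrt{2cX_s}\,\dd W_s\\
&+\int_0^t\!\int_0^\infty\!\!\int_0^{X_{s-}}z\,\widetilde N_0(\dd s,\dd z,\dd u)+\int_0^t\!\int_0^\infty r\,N_1(\dd s,\dd r),
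\end{split}
\end{equation}
see Dawson and Li \cite{DL}. Here $a,c\geq0$, $W$ is a Wiener process, $\widetilde N_0$ is a compensated Poisson random measure with intensity $\dd s\,\mu(\dd z)\,\dd u$, and $N_1$ is a Poisson random measure with intensity $\dd s\,\nu(\dd r)$. These and $X_0$ are independent. The process is supercritical if $B>0$. Put
\[
A:=a+\int_0^\infty r\,\nu(\dd r),\qquad C:=2c+\int_0^\infty z^2\,\mu(\dd z)\in[0,\infty],
\]
and let $(\hB_n,\hA_n)$ be the CLS estimator of $(B,A)$ based on $X_0,\ldots,X_n$.

The closest earlier result is due to Barczy \cite[Theorem 3.2]{Bar}. For $A,B>0$, and assuming finite second moments for $X_0$, $\mu$ and $\nu$, he proved that $(\ee^{Bn/2}(\hB_n-B),\,n\ee^{-Bn/2}(\hA_n-A))$ converges stably to a mixed normal vector. For $C=0$ he obtained a separate limit theorem for each coordinate, and he left the strong consistency of $\hA_n$ open \cite[Remark 3.6]{Bar}. Huang, Ma and Zhu \cite{HMZ}, following Wei and Winnicki \cite{WW}, studied a weighted CLS estimator, also under second moment conditions.

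For infinite variance, Li and Ma \cite{LM} treated CLS estimators of the subcritical stable Cox--Ingersoll--Ross process. In the supercritical setting, Heyde \cite{Hey} obtained stable limit laws for the fluctuations of the Galton--Watson martingale when the offspring law is attracted to a stable law of index in $(1,2]$. Maillard and Pain \cite{MP} found $1$-stable fluctuations for the derivative martingale of branching Brownian motion. When $C=0$, the observations form an explosive autoregression with intercept, for which Wang and Yu \cite{WY} proved asymptotic normality of the least squares estimator of the intercept. We are not aware of limit laws for $(\hB_n,\hA_n)$ in the supercritical case without second moments, or of any converse result.

We assume only that $A$ and $B$ are finite and positive. The law of $X_0$ is arbitrary, and the $z\log z$ condition on $\mu$ may fail. Our main result, Theorem \ref{main}, concerns $C\in(0,\infty]$. It describes all the deterministic normalizations under which $\hB_n$ is tight, and all those under which it converges stably to a non-degenerate limit. It also gives the joint limit of $(\hB_n,\hA_n)$. The criteria involve one explicit function of the branching mechanism, and the immigration plays no role in them. Each limit has an index $\alpha\in[1,2]$.
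\begin{itemize}
\item If $\alpha=2$, the limit is mixed normal. This happens if and only if the truncated second moment of the branching mechanism is slowly varying. The scaling $\ee^{Bn/2}$ of \cite{Bar} works if and only if $C<\infty$.
\item If $1<\alpha<2$, the limit is a mixture of semistable laws, which need not be stable. Thus regular variation is sufficient but not necessary.
\item If $\alpha=1$, the fluctuations are mixed $1$-stable, and they are dominated by a negative deterministic bias.
\end{itemize}
For $C=0$ we prove joint convergence without second moments (Theorem \ref{zero}). Finally, $\hB_n$ is always strongly consistent, and $\hA_n$ is strongly consistent if and only if $C=0$ (Theorem \ref{cons}). This answers the question in \cite{Bar}.

Our method is to write all the observations in terms of one subordinator evaluated at the cumulative population sizes. This is a discrete time form of the Lamperti representation, see Caballero et al.\ \cite{CPU}; random sum arguments for branching estimators go back at least to Dion \cite{Dio}. Up to negligible terms, the estimation error is then an almost surely continuous functional of a rescaled L\'evy process. This gives a limit theorem along subsequences with no regularity assumption (Theorem \ref{sub}). For the converse, we obtain compactness by resampling the last observation, and we recover the rescaled branching mechanism from the limit law by an explicit deconvolution. The link between geometric sample sizes and semistable laws is classical for independent summands, see Cs\"org\H{o} and Megyesi \cite{CM}.

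Section \ref{sec_pre} contains preliminaries and Section \ref{sec_res} the results. Section \ref{sec_comp} compares them with \cite{Bar} and \cite{HMZ}. The proofs are in Sections \ref{sec_pfpre}--\ref{sec_pfsub}. Appendix \ref{app_stable} recalls stable convergence, and Appendix \ref{app_rep} gives the subordinator representation.

We write $\cF_n:=\sigma(X_0,\ldots,X_n)$ and $\cF_\infty:=\sigma(X_0,X_1,\ldots)$. Stable and mixing convergence always refer to $\cF_\infty$. Limits of sequences are taken as $n\to\infty$, and $o_{\PP}(1)$ denotes a sequence tending to $0$ in probability. An unlabelled sum $\sum$ runs over $k=1,\ldots,n$.

\section{Preliminaries on CBI processes}\label{sec_pre}

The following assumptions are in force throughout the paper:
\begin{equation}\label{standing}
\int_0^\infty(z\wedge z^2)\,\mu(\dd z)<\infty,\qquad 0<A<\infty,\qquad B>0 .
\end{equation}
The initial value $X_0$ is any nonnegative random variable. The branching and immigration mechanisms are
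\[
\phi(\lambda):=-B\lambda+\lambda g(\lambda),\qquad
\Phi(\lambda):=a\lambda+\int_0^\infty(1-\ee^{-\lambda r})\,\nu(\dd r),\qquad\lambda\geq0,
\]
where
\[
g(\lambda):=c\lambda+\int_0^\infty(1-\ee^{-\lambda z})\,\mu((z,\infty))\,\dd z .
\]
The function $g$ is continuous, non-decreasing and concave, and $g(0)=0$.

We use the following standard facts, see Li \cite[Chapter 3]{Li}. The process $X$ is Markov, with
\[
\EE(\ee^{-\lambda X_t}\,|\,X_0=x)=\exp\Big\{-xv_t(\lambda)-\int_0^t\Phi(v_s(\lambda))\,\dd s\Big\},
\]
where $\partial_tv_t(\lambda)=-\phi(v_t(\lambda))$, $v_0(\lambda)=\lambda$ and $v_{t+s}=v_t\circ v_s$. The function $v:=v_1$ is the Laplace exponent of a subordinator $S$, whose L\'evy measure we denote by $\Pi$. The function $h(\lambda):=\exp\{-\int_0^1\Phi(v_s(\lambda))\,\dd s\}$ is the Laplace transform of a nonnegative random variable $I$. Moreover,
\[
\EE S(1)=\vr:=\ee^B,\qquad \EE I=\cA:=A\int_0^1\ee^{Bs}\,\dd s .
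\]
Thus, given $\cF_{k-1}$, the variable $X_k$ is distributed as $S(x)+I$ with independent summands and $x=X_{k-1}$. The differential equation gives
\begin{equation}\label{vt}
v_t(\lambda)=\lambda\exp\Big\{Bt-\int_0^tg(v_s(\lambda))\,\dd s\Big\}.
\end{equation}
Hence, for $t\in(0,1]$, we have $v_t(\lambda)\leq\vr\lambda$, and $v_t(\lambda)>\lambda$ for all $\lambda>0$ with $g(\vr\lambda)<B$.

Our criteria are stated in terms of the function
\begin{equation}\label{H}
H(\lambda):=\frac{\phi(\vr\lambda)-\vr\phi(\lambda)}{B}
=\frac{\vr\lambda}{B}\big(g(\vr\lambda)-g(\lambda)\big)
=\frac{\vr\lambda^2}{B}\int_1^\vr g'(\lambda y)\,\dd y,\qquad\lambda>0 .
\end{equation}
We also use the truncated second moment $C(z):=2c+\int_0^\infty(y\wedge z)^2\,\mu(\dd y)$, $z\geq0$, which increases to $C$. By Fubini's theorem,
\begin{equation}\label{gprime}
g'(\lambda)=\frac12\int_{[0,\infty)}\ee^{-\lambda z}\,\dd C(z)
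=c+\frac1{\lambda^2}\int_0^\infty\big(1-(1+\lambda z)\ee^{-\lambda z}\big)\,\mu(\dd z),
\end{equation}
where $\dd C$ has mass $2c$ at the origin.

\begin{Lem}\label{LemH}
Let $C\in(0,\infty]$.
\begin{itemize}
\item[\rm(i)] $H$ is positive and non-decreasing, and $H(\lambda)/\lambda^2$ is non-increasing. As $\lambda\downarrow0$, we have $H(\lambda)/\lambda\to0$ and $H(\lambda)/\lambda^2\to\vr(\vr-1)C/(2B)$.
\item[\rm(ii)] The function
\[
H_*(\lambda):=v(\lambda)-\lambda v'(\lambda)=\int_0^\infty\big(1-(1+\lambda y)\ee^{-\lambda y}\big)\,\Pi(\dd y)
\]
is positive and non-decreasing, and $H_*(\lambda)/H(\lambda)\to1$ as $\lambda\downarrow0$.
\end{itemize}
\end{Lem}

The next result is the Seneta--Heyde norming. It is known, see Foucart, Ma and Yuan \cite[Section 3.1]{FMY}, who extend an argument of Grey \cite{Gre}. Section \ref{sec_pfpre} includes a short proof of the form we need.

\begin{Thm}\label{SH}
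There are positive constants $m_n=O(\vr^n)$ with $m_{n+1}/m_n\to\vr$, and an $\cF_\infty$-measurable random variable $w$ with $\PP(0<w<\infty)=1$, such that $X_n/m_n\to w$ a.s. If $\int_1^\infty z\log z\,\mu(\dd z)<\infty$, then one can take $m_n=\vr^n$.
\end{Thm}

We fix such a sequence, with $m_n=\vr^n$ when the $z\log z$ condition holds. Put $X_k:=0$ for $k<0$, and
\[
T_n:=\sum X_{k-1},\qquad D_n:=\sum X_{k-1}^2-\frac{T_n^2}{n},\qquad \bx^n:=\Big(\frac{X_{n-j}}{m_n}\Big)_{j\geq1}.
\]

\begin{Cor}\label{sums}
Almost surely, $\bx^n\to(w\vr^{-j})_{j\geq1}$ in $\ell_1$, and
\[
\frac{T_n}{m_n}\to\frac{w}{\vr-1},\qquad \frac{D_n}{m_n^2}\to\frac{w^2}{\vr^2-1},\qquad \frac{\sum X_kX_{k-1}}{m_n^2}\to\frac{\vr w^2}{\vr^2-1}.
\]
\end{Cor}

\section{CLS estimators for supercritical CBI processes}\label{sec_res}

We have $\EE(X_k\,|\,\cF_{k-1})=\vr X_{k-1}+\cA$. On $\{D_n>0\}$, the sum $\sum(X_k-\vr X_{k-1}-\cA)^2$, as a function of $(\vr,\cA)\in\RR^2$, has the unique minimizer
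\begin{equation}\label{CLS}
\hr_n:=\frac1{D_n}\sum X_k\Big(X_{k-1}-\frac{T_n}n\Big),\qquad
\hcA_n:=\frac1n\Big(\sum X_k-\hr_nT_n\Big).
\end{equation}
If also $\hr_n>0$, then the CLS estimator of $(B,A)$ is
\[
\hB_n:=\log\hr_n,\qquad \hA_n:=\chi(\hB_n)\hcA_n,\qquad\text{where}\quad\chi(x):=\Big(\int_0^1\ee^{xs}\,\dd s\Big)^{-1}.
\]
Note that $\chi(B)=B/(\vr-1)$. An estimator is set to $0$ where it is undefined. Corollary \ref{sums} and \eqref{CLS} immediately give the following.

\begin{Lem}\label{exist}
Almost surely, $D_n>0$ and $\hr_n>0$ for all large $n$, and $\hr_n\to\vr$.
\end{Lem}

For any $r\in\RR$, with $\varepsilon_k:=X_k-rX_{k-1}$, formula \eqref{CLS} can be rewritten as
\begin{equation}\label{err}
\hr_n-r=\frac1{D_n}\Big(\sum\varepsilon_kX_{k-1}-\frac{T_n}n\sum\varepsilon_k\Big),\qquad
n\hcA_n=\sum\varepsilon_k-(\hr_n-r)T_n .
\end{equation}

Every deterministic positive scaling of $\hB_n$ has the form $m_n/d_n$ with $d_n>0$. Given $(d_n)$, define
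\[
K_n(\theta):=m_nH\Big(\frac{\theta}{d_n}\Big),\qquad
B_n:=\log\Big(d_nv\Big(\frac1{d_n}\Big)\Big),\qquad
\bD_n:=\begin{bmatrix}\frac{m_n}{d_n}(\hB_n-B_n)\\[1mm] \frac n{d_n}(\hA_n-A)\end{bmatrix}.
\]
To describe the limits, put, for a c\`adl\`ag function $f$ on $[0,\infty)$ and $x>0$,
\begin{gather*}
Y(f,x):=\sum_{j=1}^\infty\vr^{-j}\Big(f\Big(\frac{x\vr^{1-j}}{\vr-1}\Big)-f\Big(\frac{x\vr^{-j}}{\vr-1}\Big)\Big),\\
\bxi(f,x)=\begin{bmatrix}\xi_1(f,x)\\ \xi_2(f,x)\end{bmatrix}
:=\begin{bmatrix}\frac{\vr^2-1}{\vr x}\,Y(f,x)\\[1mm]
\frac B{\vr-1}\Big(f\big(\frac x{\vr-1}\big)-(\vr+1)Y(f,x)\Big)\end{bmatrix}.
\end{gather*}
We say that a L\'evy process $L$ has exponent $\Psi$ if $\EE\ee^{-\theta L(t)}=\ee^{t\Psi(\theta)}$ for all $t,\theta>0$. A stable limit is called \emph{non-degenerate} if, with positive probability, its conditional law given $\cF_\infty$ is not a point mass.

\begin{Thm}\label{main}
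Assume \eqref{standing} and $C\in(0,\infty]$, and let $(d_n)$ be any sequence of positive numbers.
\begin{itemize}
\item[\rm(i)] The sequence $\frac{m_n}{d_n}(\hB_n-b_n)$ is tight for some real numbers $b_n$ if and only if
\begin{equation}\tag{T}\label{T}
\lim_{\theta\downarrow0}\limsup_{n\to\infty}K_n(\theta)=0 .
\end{equation}
In this case $(\bD_n)$ is tight.
\item[\rm(ii)] The sequence $\frac{m_n}{d_n}(\hB_n-b_n)$ converges stably to a non-degenerate limit for some real numbers $b_n$ if and only if
\begin{equation}\tag{D}\label{D}
K(\theta):=\lim_{n\to\infty}K_n(\theta)\quad\text{exists in $(0,\infty)$ for every $\theta>0$.}
\end{equation}
\item[\rm(iii)] If \eqref{D} holds, then
\begin{equation}\label{mainconv}
\bD_n\to\bxi(L,w)\qquad\text{stably,}
\end{equation}
where $L$ is a L\'evy process independent of $\cF_\infty$ with exponent
\[
\Psi_K(\theta):=\theta\int_1^\theta K(y)\,\frac{\dd y}{y^2}.
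\]
Further, there is $\alpha\in[1,2]$ such that $d_{n+1}/d_n\to\vr^{1/\alpha}$ and $K(\vr^{1/\alpha}\theta)=\vr K(\theta)$ for all $\theta>0$. If $\alpha\in\{1,2\}$, then $K(\theta)=K(1)\theta^\alpha$.
\item[\rm(iv)] If \eqref{D} holds with $\alpha>1$, then
\begin{equation}\label{uncentered}
\begin{bmatrix}\frac{m_n}{d_n}(\hB_n-B)\\[1mm] \frac n{d_n}(\hA_n-A)\end{bmatrix}\to\bxi(L^\circ,w)\qquad\text{stably,}
\end{equation}
where $L^\circ$ is a L\'evy process independent of $\cF_\infty$ with exponent $\theta\int_0^\theta K(y)y^{-2}\,\dd y$. If \eqref{D} holds with $\alpha=1$, then $\frac{m_n}{d_n}(B-B_n)\to\infty$, and $(\hB_n-B)/g(1/d_n)\to-1$ in probability.
\end{itemize}
\end{Thm}

\begin{Rem}
The scaling relation for $K$ says that $\Psi_K(\vr^{1/\alpha}\theta)-\vr\Psi_K(\theta)$ is linear in $\theta$, so $L$ is semistable of index $\alpha$. The conditional law of $\xi_1(L,w)$ is given explicitly in \eqref{Xi} below. The necessity in part (ii) concerns stable convergence. We do not know whether convergence in distribution to a non-constant limit already implies \eqref{D}.
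\proofend
\end{Rem}

Under regular variation the normalization is explicit, and for $\alpha>1$ the variable $w$ can be removed by a random scaling.

\begin{Cor}\label{RV}
Let $C>0$, and let $C(\cdot)$ be regularly varying at infinity with index $2-\alpha$, where $\alpha\in[1,2]$. Let $d(\cdot)$ be an asymptotic inverse of $z\mapsto z^2/C(z)$, and put $d_n:=d(m_n)$. Then \eqref{D} holds with
\[
K(\theta)=\kappa_\alpha\theta^\alpha,\qquad\kappa_\alpha:=\frac{\vr\,\Gamma(3-\alpha)}{2B}\int_1^\vr y^{\alpha-2}\,\dd y .
\]
If $\alpha>1$, then $L^\circ$ is the $\alpha$-stable process with exponent $\kappa_\alpha\theta^\alpha/(\alpha-1)$, and
\[
\begin{bmatrix}\frac{X_n}{d(X_n)}(\hB_n-B)\\[1mm] \frac n{d(X_n)}(\hA_n-A)\end{bmatrix}\to\bxi(L^\circ,1)\qquad\text{mixing.}
\]
\end{Cor}

\begin{Cor}\label{normal}
Let $C\in(0,\infty]$.
\begin{itemize}
\item[\rm(i)] There are $q_n>0$ and $b_n\in\RR$ such that $q_n(\hB_n-b_n)$ converges stably to a non-degenerate limit that is normal given $\cF_\infty$ if and only if $C(\cdot)$ is slowly varying at infinity.
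\item[\rm(ii)] The sequence $\ee^{Bn/2}(\hB_n-b_n)$ is tight for some $b_n\in\RR$ if and only if $C<\infty$. In this case $(\ee^{Bn/2}(\hB_n-B),\,n\ee^{-Bn/2}(\hA_n-A))$ converges stably to a vector which, given $\cF_\infty$, is centered normal with covariance matrix
\begin{equation}\label{cov}
\frac C{\vr^3-1}\begin{bmatrix}\frac{(\vr-1)(\vr^2-1)^2}{B\vr}\,w^{-1}&-\vr(\vr-1)\\[1mm]-\vr(\vr-1)&\frac{B\vr^2}{\vr-1}\,w\end{bmatrix}.
\end{equation}
\end{itemize}
\end{Cor}

\begin{Ex}
(a) Let $\mu(\dd z)=z^{-1-\alpha}\,\dd z$ with $\alpha\in(1,2)$, as for the stable Cox--Ingersoll--Ross process. Then $C(z)=2c+2z^{2-\alpha}/(\alpha(2-\alpha))$. By Corollary \ref{RV}, the vector
\[
\big(\ee^{Bn(1-1/\alpha)}(\hB_n-B),\ n\ee^{-Bn/\alpha}(\hA_n-A)\big)
\]
converges stably to a mixed $\alpha$-stable vector.

(b) Let $\mu((z,\infty))\sim z^{-1}(\log z)^{-p}$ as $z\to\infty$, with $p>1$. The $z\log z$ condition fails for $p\leq2$. Here $C(z)\sim2z(\log z)^{-p}$, so $\alpha=1$ and $\log d_n\sim Bn$. By \eqref{gprime} and Karamata's theorem, $g'(\lambda)\sim\lambda^{-1}(\log\frac1\lambda)^{-p}$ as $\lambda\downarrow0$, whence $g(\lambda)\sim(\log\frac1\lambda)^{1-p}/(p-1)$. Therefore
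\[
n^{p-1}(\hB_n-B)\to-\frac{B^{1-p}}{p-1}\qquad\text{in probability.}
\]
\proofend
\end{Ex}

\begin{Ex}\label{Peter}
Let $c=0$ and $\mu=\sum_{k\in\ZZ}r^{-k}\delta_{r^{k/\alpha}}$, where $r>1$ and $\alpha\in(1,2)$. Then $m_n=\vr^n$ and $H(r^{1/\alpha}\lambda)=rH(\lambda)$. Thus $H(\lambda)/\lambda^\alpha$ is bounded away from $0$ and $\infty$, and \eqref{T} holds for $d_n=\vr^{n/\alpha}$. The function $H$ is not a multiple of $\lambda^\alpha$. Indeed,
\[
H''(\lambda)=\frac\vr B\int_0^\infty z^2\big(\vr\ee^{-\vr\lambda z}-\ee^{-\lambda z}\big)\,\mu(\dd z)
\]
is a difference of Laplace transforms of atomic measures, whereas $\lambda^{\alpha-2}$ is the Laplace transform of a density.

If $r=\vr$, then $K_n=H$ for every $n$, so \eqref{uncentered} holds. The conditional law of the first coordinate of the limit is not stable, since otherwise \eqref{Xi} and \eqref{deconv} below would make $K$ a power function.

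If $(\log r)/B$ is irrational, then no deterministic normalization gives a non-degenerate stable limit. Indeed, suppose that \eqref{D} holds for some $(d_n)$. Write $d_n=u_nr^{k_n/\alpha}$ with $k_n\in\ZZ$ and $1\leq u_n<r^{1/\alpha}$. Then $K(\theta)/K(1)=H(\theta/u)/H(1/u)$ for any limit point $u$ of $(u_n)$. So the index in Theorem \ref{main} is $\alpha$, and the continuous function $x\mapsto\ee^{-\alpha x}H(\ee^x)$ has the incommensurable periods $B/\alpha$ and $(\log r)/\alpha$. It is therefore constant, a contradiction.
\proofend
\end{Ex}

If $C=0$, then $v(\lambda)=\vr\lambda$ and $m_n=\vr^n$. The variables $M_k:=X_k-\vr X_{k-1}-\cA$, $k\geq1$, are then independent copies of $I-\cA$, independent of $X_0$.

\begin{Thm}\label{zero}
Assume \eqref{standing} and $C=0$. Let $Z_1,Z_2,\ldots$ be independent copies of $M_1$, independent of $\cF_\infty$.
\begin{itemize}
\item[\rm(i)] We have
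\[
\ee^{Bn}(\hB_n-B)\to\eta:=\frac{\vr^2-1}{\vr w}\sum_{j=1}^\infty\vr^{-j}Z_j\qquad\text{stably,}
\]
and the sequence $n(\hA_n-A)-\chi(B)\sum M_k$ is tight.
\item[\rm(ii)] Let $d_n\to\infty$ and $e_n\in\RR$. Then $\frac n{d_n}(\hA_n-A)-e_n$ converges in distribution to a random variable $Z$ if and only if $\frac{\chi(B)}{d_n}\sum M_k-e_n$ does. In this case
\[
\Big(\ee^{Bn}(\hB_n-B),\ \frac n{d_n}(\hA_n-A)-e_n\Big)\to(\eta,Z)\qquad\text{stably,}
\]
where $Z$, $(Z_j)_{j\geq1}$ and $\cF_\infty$ are independent.
\end{itemize}
\end{Thm}

\begin{Thm}\label{cons}
Under \eqref{standing}, $\hB_n\to B$ a.s. If $C=0$, then $\hA_n\to A$ a.s. If $C\in(0,\infty]$, then $(\hA_n)$ is not tight, and in particular it is not weakly consistent.
\end{Thm}

We will derive Theorem \ref{main} from the following result, which needs no regularity of the branching mechanism.

\begin{Thm}\label{sub}
Assume \eqref{standing} and $C\in(0,\infty]$. Suppose that, along a subsequence, $K_n(\theta)\to K(\theta)\in[0,\infty)$ for every $\theta>0$, and that $K(0+)=0$. Then $\Psi_K$ is the exponent of a L\'evy process $L$. Taking $L$ independent of $\cF_\infty$, we have $\bD_n\to\bxi(L,w)$ stably along this subsequence.
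\end{Thm}

\section{Comparison with the results of Barczy and of Huang, Ma and Zhu}\label{sec_comp}

The matrix \eqref{cov} is the conditional covariance matrix in \cite[Theorem 3.2]{Bar}. So Corollary \ref{normal} contains the case $C>0$ of that theorem. It shows that the second moment conditions imposed there on $X_0$ and $\nu$ can be dropped, and that the one on $\mu$ is necessary for the scaling $\ee^{Bn/2}$. If $C=0$ and $\int_0^\infty r^2\,\nu(\dd r)<\infty$, then part (ii) of Theorem \ref{zero} applies with $d_n=\sqrt n$, $e_n=0$ and a normal variable $Z$. It combines the two separate limit theorems of \cite{Bar} into a joint one. The strong consistency of $\hB_n$ is proved in \cite[Theorem 3.7]{Bar} under second moment conditions on $\mu$ and $\nu$.

The weighted CLS estimator $\widetilde B_n$ of \cite{HMZ} is given by
\[
\ee^{\widetilde B_n}=\frac{\sum X_k\sum\frac1{1+X_{k-1}}-n\sum\frac{X_k}{1+X_{k-1}}}{(T_n+n)\sum\frac1{1+X_{k-1}}-n^2}.
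\]
Our proof covers it as well. By Theorem \ref{SH}, almost surely $\sum(1+X_{k-1})^{-1}$ has a finite positive limit and $\sum X_k/(1+X_{k-1})=O(n)$. Hence $\ee^{\widetilde B_n}=T_n^{-1}\sum X_k+O(n^2/m_n)$ a.s. Under \eqref{D}, relations \eqref{dn} and \eqref{UR} below therefore give
\[
\frac{m_n}{d_n}(\widetilde B_n-B_n)\to\frac{\vr-1}{\vr w}\,L\Big(\frac w{\vr-1}\Big)\qquad\text{stably,}
\]
jointly with \eqref{mainconv}. This extends the limit theorem for $\widetilde B_n$ in \cite[Theorem 2.2]{HMZ} to infinite variance.

\section{Proofs of Lemma \ref{LemH}, Theorem \ref{SH} and Corollary \ref{sums}}\label{sec_pfpre}

\noindent{\bf Proof of Lemma \ref{LemH}.}
By \eqref{gprime}, $g'$ is positive and non-increasing with $g'(0+)=C/2$, and $\lambda^2g'(\lambda)$ is non-decreasing. Together with \eqref{H} and $g(0+)=0$, this gives (i).

For (ii), differentiate $v(v_s(\lambda))=v_s(v(\lambda))$ at $s=0$ to get $v'(\lambda)\phi(\lambda)=\phi(v(\lambda))$. Hence, for small $\lambda>0$,
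\[
H_*(\lambda)=\frac{v(\lambda)\big(g(v(\lambda))-g(\lambda)\big)}{B-g(\lambda)}.
\]
Since $\lambda<v(\lambda)\leq\vr\lambda$ and $g$ is increasing and concave,
\[
\frac{v(\lambda)-\lambda}{(\vr-1)\lambda}\leq\frac{g(v(\lambda))-g(\lambda)}{g(\vr\lambda)-g(\lambda)}\leq1 .
\]
As $v(\lambda)/\lambda\to\vr$, we get $H_*(\lambda)/H(\lambda)\to1$. In particular $\Pi\neq0$, so the integral formula shows that $H_*$ is positive and non-decreasing.
\proofend

\medskip\noindent{\bf Proof of Theorem \ref{SH}.}
Choose $\lambda_0>0$ with $v(\lambda)>\lambda$ on $(0,\lambda_0]$. Since $v$ is continuous and strictly increasing with $v(0)=0$, the relation $v(\lambda_{k+1})=\lambda_k$ defines a decreasing positive sequence $(\lambda_k)_{k\in\ZZ}$. Its limit as $k\to\infty$ is a fixed point of $v$ below $\lambda_0$, hence it is $0$. It follows that $\lambda_n/\lambda_{n+1}\to\vr$. We have
\begin{equation}\label{superm}
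\EE(\ee^{-\lambda_{n+k}X_n}\,|\,\cF_{n-1})=h(\lambda_{n+k})\,\ee^{-\lambda_{n+k-1}X_{n-1}},\qquad k\in\ZZ .
\end{equation}
Thus $(\ee^{-\lambda_nX_n})$ is a bounded supermartingale, and $\lambda_nX_n\to w\in[0,\infty]$ a.s. Iterating \eqref{superm} and letting $n\to\infty$, we get
\[
\EE\ee^{-\vr^{-k}w}=\EE\ee^{-\lambda_kX_0}\prod_{i>k}h(\lambda_i).
\]
Since $h(\lambda)\geq1-\cA\lambda$ and $\sum_{i>0}\lambda_i<\infty$, the right-hand side tends to $1$ as $k\to\infty$. So $w<\infty$ a.s. For $k<0$ it is at most $h(\lambda_0)^{|k|}$, and $h(\lambda_0)<1$ because $A>0$. So $w>0$ a.s.

Put $m_n:=1/\lambda_n$. By \eqref{vt},
\[
0\leq\log(\vr\lambda_{n+1}/\lambda_n)\leq g(\vr\lambda_{n+1}).
\]
The first inequality gives $m_n=O(\vr^n)$. Under the $z\log z$ condition,
\[
\int_0^1g(\lambda)\,\frac{\dd\lambda}\lambda\leq c+\int_0^\infty\big(z\wedge(1+\log^+z)\big)\,\mu((z,\infty))\,\dd z<\infty .
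\]
As $\lambda_n$ decays geometrically, $\sum_{n\geq1}g(\vr\lambda_n)<\infty$. Then $\vr^n\lambda_n$ has a finite positive limit, and $m_n$ can be replaced by $\vr^n$.
\proofend

\medskip\noindent{\bf Proof of Corollary \ref{sums}.}
Each coordinate of $\bx^n$ converges by Theorem \ref{SH}. Fix $r\in(1,\vr)$. Since $m_n/r^n$ is eventually increasing, $\sup_{0\leq j\leq n<\infty}r^jm_{n-j}/m_n<\infty$. Also $\sup_kX_k/m_k<\infty$ a.s. Dominated convergence gives the limit in $\ell_1$, and the other three limits follow by summing geometric series.
\proofend

\section{Proof of Theorem \ref{main}}\label{sec_pfmain}

We use Theorem \ref{sub}, whose proof in Section \ref{sec_pfsub} does not depend on this section. We start with a lemma. On an extension of the probability space, let $X_n'$ be such that, given $\cF_{n-1}$, the variables $X_n$ and $X_n'$ are independent and identically distributed.

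\begin{Lem}\label{symm}
If $C\in(0,\infty]$ and the sequence $(X_n-X_n')/d_n$ is tight, then \eqref{T} holds.
\end{Lem}

\noindent{\bf Proof.}
Put $G(u):=\int_0^\infty(1-\cos uy)\,\Pi(\dd y)$. The characteristic function $f_n$ of $(X_n-X_n')/d_n$ satisfies
\[
f_n(\theta)=\EE\big|\EE(\ee^{\ii\theta X_n/d_n}\,|\,\cF_{n-1})\big|^2\leq\EE\ee^{-2X_{n-1}G(\theta/d_n)} .
\]
By Theorem \ref{SH}, there is $\delta>0$ with $\PP(2X_{n-1}\geq\delta m_n)\geq1/2$ for large $n$. For such $n$,
\[
1-f_n(\theta)\geq\tfrac12\big(1-\ee^{-\delta m_nG(\theta/d_n)}\big).
\]
By tightness, $f_n(\theta)\to1$ as $\theta\to0$, uniformly in $n$. Hence
\[
\lim_{u\downarrow0}\limsup_{n\to\infty}\sup_{0\leq\theta\leq u}m_nG(\theta/d_n)=0 .
\]
For $x>0$ we have $1-(1+x)\ee^{-x}\leq1\wedge x^2\leq7(1-\frac{\sin x}x)$. Therefore
\[
H_*(u/d_n)\leq\frac7u\int_0^uG(\theta/d_n)\,\dd\theta ,
\]
and so $\limsup_nm_nH_*(u/d_n)\to0$ as $u\downarrow0$. As $H_*$ is positive and non-decreasing and $m_n\to\infty$, this forces $d_n\to\infty$. Now \eqref{T} follows from part (ii) of Lemma \ref{LemH}.
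\proofend

\medskip
Let $\hr_n'$ and $\hcA_n'$ be computed from $X_0,\ldots,X_{n-1},X_n'$. They have the same laws as $\hr_n$ and $\hcA_n$. By \eqref{CLS}, on $\{D_n>0\}$,
\begin{equation}\label{resample}
\hr_n-\hr_n'=\beta_n(X_n-X_n'),\qquad \hcA_n-\hcA_n'=\frac{1-\beta_nT_n}n\,(X_n-X_n'),
\end{equation}
where $\beta_n:=(X_{n-1}-T_n/n)/D_n$. By Corollary \ref{sums},
\begin{equation}\label{beta}
m_n\beta_n\to\frac{\vr^2-1}{\vr w},\qquad 1-\beta_nT_n\to-\frac1\vr\qquad\text{a.s.}
\end{equation}

{\sl Step 1 (sufficiency in part (i)):}
By Lemma \ref{LemH}, each function $x\mapsto\log K_n(\ee^x)$ is non-decreasing and $2$-Lipschitz. Hence any finite pointwise limit of a subsequence of $(K_n)$ is continuous and non-decreasing, it is either positive everywhere or identically $0$, and the convergence is locally uniform. Under \eqref{T}, the Arzel\`a--Ascoli theorem shows that every subsequence has a further subsequence along which $K_n$ converges to a finite limit $K$, and $K(0+)=0$. By Theorem \ref{sub}, $\bD_n$ converges in distribution along it. Thus $(\bD_n)$ is tight.

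{\sl Step 2 (necessity in part (i)):}
Let $\frac{m_n}{d_n}(\hB_n-b_n)$ be tight, and put $r_n:=\ee^{b_n}\wedge2\vr$. The function $x\mapsto\ee^x\wedge2\vr$ is $2\vr$-Lipschitz, so
\[
|\hr_n-r_n|\leq2\vr\,|\hB_n-b_n|\qquad\text{on }\{0<\hr_n\leq2\vr\}.
\]
By Lemma \ref{exist}, $\frac{m_n}{d_n}(\hr_n-r_n)$ is tight, and hence so is $\frac{m_n}{d_n}(\hr_n-\hr_n')$. By \eqref{resample} and \eqref{beta}, $(X_n-X_n')/d_n$ is tight. Lemma \ref{symm} gives \eqref{T}.

{\sl Step 3 (part (iii)):}
Assume \eqref{D}. Then $H(1/d_n)\sim K(1)/m_n$. By Lemma \ref{LemH}, it follows that $d_n\to\infty$ and $d_n/m_n\to0$. Put $\gamma_n:=d_{n+1}/d_n$ and $\gamma:=\liminf_n\gamma_n$. Since $d_n/m_n\to0$, we have $\gamma\leq\vr$. Since $H(1/d_{n+1})/H(1/d_n)\to1/\vr$, we have $\gamma_n>1$ eventually. Then $H(1/d_{n+1})\geq\gamma_n^{-2}H(1/d_n)$, and so $\gamma\geq\vr^{1/2}$. Write $\gamma=\vr^{1/\alpha}$ with $\alpha\in[1,2]$.

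In the identity
\begin{equation}\label{shift}
K_{n+1}(\gamma_n\theta)=\frac{m_{n+1}}{m_n}K_n(\theta),
\end{equation}
pass to the limit along a subsequence on which $\gamma_n\to\gamma$. This gives $K(\gamma\theta)=\vr K(\theta)$. In particular $K(0+)=0$, and \eqref{mainconv} follows from Theorem \ref{sub}. If $\gamma_n\geq\gamma'>\gamma$ infinitely often, then \eqref{shift} gives $K(\gamma'\theta)\leq\vr K(\theta)=K(\gamma\theta)$ for all $\theta$. The non-decreasing function $K$ would then be constant, which is impossible. So $\gamma_n\to\gamma$.

If $\alpha=2$, then $K(\theta)/\theta^2$ is non-increasing and invariant under $\theta\mapsto\gamma\theta$, hence constant. If $\alpha=1$, then $p(\theta):=K(\theta)/\theta$ satisfies $p(\vr\theta)=p(\theta)$. By \eqref{H} and telescoping, for $J\in\NN$,
\[
Jp(\theta)=\sum_{i=0}^{J-1}p(\vr^i\theta)=\lim_{n\to\infty}\frac{\vr m_n}{Bd_n}\Big(g\Big(\frac{\vr^J\theta}{d_n}\Big)-g\Big(\frac\theta{d_n}\Big)\Big).
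\]
As $g$ is increasing, $Jp(\theta')\leq(J+1)p(\theta)$ for $\theta'\in[\theta,\vr\theta]$. Letting $J\to\infty$ and using periodicity, we get $p(\theta')\leq p(\theta)$ for all $\theta,\theta'>0$. So $p$ is constant.

{\sl Step 4 (the limit law determines $K$):}
Let $K$ and $L$ be as in Theorem \ref{sub}, and fix $x>0$. The increments of $L$ in $Y(L,x)$ are independent, and the $j$-th is taken over an interval of length $x\vr^{-j}$. Hence
\begin{equation}\label{Xi}
\EE\ee^{-\theta\xi_1(L,x)}=\exp\Big\{x\,\Xi_K\Big(\frac{(\vr^2-1)\theta}{\vr x}\Big)\Big\},\qquad
\Xi_K(\theta):=\sum_{j=1}^\infty\vr^{-j}\Psi_K(\vr^{-j}\theta).
\end{equation}
To justify the passage from finite to infinite sums, note that $\Psi_K$ is bounded on bounded intervals, see \eqref{Psi0}. So the exponentials of the partial sums are bounded in $L_2$. The definitions of $\Xi_K$ and $\Psi_K$ give
\begin{equation}\label{deconv}
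\Psi_K(\theta)=\vr\,\Xi_K(\vr\theta)-\Xi_K(\theta),\qquad K(\theta)=\theta^2\frac{\dd}{\dd\theta}\frac{\Psi_K(\theta)}\theta .
\end{equation}
A translation of $\xi_1(L,x)$ adds a linear function to $\Xi_K$, and this does not change the function $K$ computed from \eqref{deconv}. Consequently, for any one $x>0$, the law of $\xi_1(L,x)$, known up to translation, determines $K$. This law is a point mass if and only if $K\equiv0$. It is normal with positive variance if and only if $K$ is a positive multiple of $\theta^2$.

{\sl Step 5 (part (ii)):}
If \eqref{D} holds, then Steps 3 and 4 give the assertion with $b_n=B_n$.

Conversely, let $\frac{m_n}{d_n}(\hB_n-b_n)\to\zeta$ stably, with $\zeta$ non-degenerate. By Step 2, \eqref{T} holds. Let $K$ be a subsequential limit of $(K_n)$. By Step 1, $\frac{m_n}{d_n}(\hB_n-B_n)$ is also tight, so the numbers $\frac{m_n}{d_n}(B_n-b_n)$ are bounded. We may assume that they converge to some $e\in\RR$ along the subsequence. By Theorem \ref{sub}, for almost every $\omega$, the conditional law of $\zeta$ given $\cF_\infty$ is the law of $\xi_1(L,x)+e$ with $x=w(\omega)$.

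Given two subsequential limits of $(K_n)$, choose an $\omega$ for which this description holds for both. By Step 4 the two limits coincide. Hence, by Step 1, the whole sequence $(K_n)$ converges. Its limit is not identically $0$, because $\zeta$ is non-degenerate. This proves \eqref{D}.

{\sl Step 6 (part (iv)):}
Put $\vr_n:=\ee^{B_n}=d_nv(1/d_n)$. The function $v(\lambda)/\lambda$ has derivative $-H_*(\lambda)/\lambda^2$ and limit $\vr$ at $0$. Hence $\vr_n\to\vr$, and
\begin{equation}\label{bias}
\frac{m_n}{d_n}(\vr-\vr_n)=\int_0^1m_nH_*(y/d_n)\,\frac{\dd y}{y^2},
\end{equation}
where $m_nH_*(y/d_n)\to K(y)$ locally uniformly. Note also that $\vr-\vr_n\sim\vr(B-B_n)$.

Let $\alpha>1$, and fix $q\in(\gamma/\vr,1)$. For all large $n$,
\[
1<\gamma_n\leq2\gamma,\qquad \frac{d_{n+1}}{m_{n+1}}\leq q\,\frac{d_n}{m_n},\qquad m_nH_*(1/d_n)\leq2K(1).
\]
Splitting the range of integration at the points $d_n/d_{n+k}$, we get for such $n$ and all $J\in\NN$
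\[
\int_0^{d_n/d_{n+J}}m_nH_*(y/d_n)\,\frac{\dd y}{y^2}
\leq\sum_{k\geq J}m_nH_*(1/d_{n+k})\,\frac{d_{n+k+1}}{d_n}\leq4\gamma K(1)\sum_{k\geq J}q^k .
\]
Since $d_n/d_{n+J}\to\gamma^{-J}$, the integral in \eqref{bias} tends to $\kappa:=\int_0^1K(y)y^{-2}\,\dd y<\infty$. Thus $\frac{m_n}{d_n}(B-B_n)\to\kappa/\vr$. The process $L^\circ(t):=L(t)-\kappa t$ has the exponent stated in (iv). The map $f\mapsto\bxi(f,x)$ is linear, and it sends $f(t)=t$ to $(1/\vr,0)^\top$. So \eqref{uncentered} follows from \eqref{mainconv}.

Let $\alpha=1$. Then $K(y)=K(1)y$, so \eqref{bias} and Fatou's lemma give $\frac{m_n}{d_n}(B-B_n)\to\infty$. With \eqref{mainconv}, this yields $(\hB_n-B)/(B-B_n)\to-1$ in probability. By \eqref{vt} and \eqref{H}, for large $n$,
\[
0\leq B-B_n-g(1/d_n)\leq g(\vr/d_n)-g(1/d_n)=\frac{Bd_n}{\vr m_n}K_n(1)=o(B-B_n).
\]
Hence $B-B_n\sim g(1/d_n)$, which completes the proof.
\proofend

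\section{Proofs of Corollaries \ref{RV} and \ref{normal}}

We use Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}. Applied to \eqref{gprime}, it says that $C(\cdot)$ is regularly varying at infinity with index $2-\alpha\geq0$ if and only if $g'$ is regularly varying at $0$ with index $\alpha-2$. In this case $g'(\lambda)\sim\frac12\Gamma(3-\alpha)C(1/\lambda)$.

\medskip\noindent{\bf Proof of Corollary \ref{RV}.}
By \eqref{H}, $H(\lambda)\sim\kappa_\alpha\lambda^2C(1/\lambda)$ as $\lambda\downarrow0$. The function $d(\cdot)$ is regularly varying with index $1/\alpha$ \cite[Theorem 1.5.12]{BGT}, and $m_nC(d_n)/d_n^2\to1$. Hence $K_n(\theta)\to\kappa_\alpha\theta^\alpha$.

Let $\alpha>1$. We have $d(X_n)/d_n\to w^{1/\alpha}$ a.s. By \eqref{uncentered}, the randomly scaled vector converges stably to
\[
\big(w^{1-1/\alpha}\xi_1(L^\circ,w),\ w^{-1/\alpha}\xi_2(L^\circ,w)\big)^\top=\bxi\big(w^{-1/\alpha}L^\circ(w\,\cdot),1\big).
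\]
By self-similarity, the conditional law of this vector given $\cF_\infty$ is the law of $\bxi(L^\circ,1)$.
\proofend

\medskip\noindent{\bf Proof of Corollary \ref{normal}.}
(i) Sufficiency is the case $\alpha=2$ of Corollary \ref{RV}. For necessity, put $d_n:=m_n/q_n$. By Steps 4 and 5 of Section \ref{sec_pfmain}, \eqref{D} holds with $K(\theta)=K(1)\theta^2$. As $d_n\to\infty$ and $d_{n+1}/d_n$ is bounded, every small $\lambda$ equals $u/d_n$ with $n$ large and $u$ in a fixed compact subset of $(0,\infty)$. Thus
\[
\frac{H(\theta\lambda)}{H(\lambda)}=\frac{K_n(\theta u)}{K_n(u)}\to\theta^2\qquad\text{as }\lambda\downarrow0,
\]
so $H(\lambda)/\lambda^2$ is slowly varying at $0$. By \eqref{H} and the monotonicity of $g'$,
\[
\frac{H(\lambda)}{\lambda^2}\leq\frac{\vr(\vr-1)}B\,g'(\lambda)\leq\frac{H(\lambda/\vr)}{(\lambda/\vr)^2}.
\]
Hence $g'$ is slowly varying at $0$, and $C(\cdot)$ is slowly varying at infinity.

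(ii) The scaling $\ee^{Bn/2}$ corresponds to $d_n=m_n\vr^{-n/2}$. Under tightness, \eqref{T} shows that $K_n(\theta)$ is bounded for some $\theta>0$, and so $d_n\to\infty$. Since $m_n=O(\vr^n)$, the sequence
\[
\frac{H(\theta/d_n)}{(\theta/d_n)^2}=\frac{K_n(\theta)\,m_n}{\theta^2\vr^n}
\]
is bounded. By Lemma \ref{LemH}, $C<\infty$.

Conversely, let $C<\infty$. Then $m_n=\vr^n$, $d_n=\vr^{n/2}$, and $K(\theta)=V\theta^2/2$ with $V:=\vr(\vr-1)C/B$. So \eqref{uncentered} holds, and $L^\circ$ is a centered Brownian motion with variance $V$ at time $1$. For $x>0$, the vector $\big(L^\circ(\frac x{\vr-1}),Y(L^\circ,x)\big)$ is centered normal, with variances $Vx/(\vr-1)$ and $Vx/(\vr^3-1)$ and covariance $Vx/(\vr^2-1)$. Substituting in the definition of $\bxi$ gives \eqref{cov}.
\proofend

\section{Proof of Theorem \ref{zero}}\label{sec_pfzero}

{\sl Step 1 (expansions):}
Here $\vr^{-k}X_k$ increases to $w$. Take $r=\vr$ in \eqref{err}, so that $\varepsilon_k=M_k+\cA$. We get
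\begin{equation}\label{err0}
\hr_n-\vr=\frac1{D_n}\Big(\sum M_kX_{k-1}-\frac{T_n}n\sum M_k\Big),\qquad
n(\hcA_n-\cA)=\sum M_k-(\hr_n-\vr)T_n .
\end{equation}
Put
\[
Q_n:=\sum_{j=1}^n\vr^{-j}M_{n+1-j},\qquad Q_n^*:=\sum_{j=1}^n\vr^{-j}|M_{n+1-j}| .
\]
As $\EE|M_1|<\infty$, the sequence $\EE Q_n^*$ is bounded. Also $\max_{k\leq n}|M_k|=o(n)$ a.s., so $Q_n^*=o(n)$ a.s. We have $\vr^{-n}|\sum M_kX_{k-1}|\leq wQ_n^*$ and, for $J<n$,
\[
\Big|\vr^{-n}\sum M_kX_{k-1}-wQ_n\Big|\leq\big(w-\vr^{J-n}X_{n-J}\big)Q_n^*+w\sum_{j=J+1}^n\vr^{-j}|M_{n+1-j}| .
\]
Letting $n\to\infty$ and then $J\to\infty$ shows that the left-hand side is $o_{\PP}(1)$. Since $n^{-1}\sum M_k\to0$ a.s., Corollary \ref{sums} and \eqref{err0} yield
\begin{equation}\label{rho0}
\vr^n(\hr_n-\vr)=o(n)\ \text{ a.s.},\qquad \vr^n(\hr_n-\vr)=\frac{\vr^2-1}w\,Q_n+o_{\PP}(1).
\end{equation}
Consequently $\vr^n(\hB_n-B)=\frac{\vr^2-1}{\vr w}Q_n+o_{\PP}(1)$. By \eqref{err0} and \eqref{rho0},
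\begin{equation}\label{A0}
\hcA_n\to\cA\quad\text{a.s.},
\end{equation}
and $n(\hcA_n-\cA)-\sum M_k$ is tight. Next,
\[
n(\hA_n-A)=\chi(B)\,n(\hcA_n-\cA)+n\hcA_n\big(\chi(\hB_n)-\chi(B)\big).
\]
The last term is $o(n^2\vr^{-n})$ a.s., because $\chi$ is smooth. This proves the tightness in (i), and hence the equivalence in (ii).

{\sl Step 2 (asymptotic independence):}
Suppose that $P_n:=\frac{\chi(B)}{d_n}\sum M_k-e_n\to Z$ in distribution. Fix $l,J\in\NN$ and $E\in\cF_l$. For $n>l+J$, the three variables
\[
\mathbf 1_E,\qquad \sum_{j=1}^J\vr^{-j}M_{n+1-j},\qquad \frac{\chi(B)}{d_n}\sum_{k=l+1}^{n-J}M_k-e_n
\]
are independent. The second is distributed as $\sum_{j=1}^J\vr^{-j}Z_j$, and its $L_1$-distance from $Q_n$ is at most $\vr^{-J}\EE|M_1|/(\vr-1)$. The third is $P_n+o_{\PP}(1)$. Letting $n\to\infty$ and then $J\to\infty$, we get, for bounded Lipschitz $f$,
\[
\EE\big(\mathbf 1_Ef(Q_n,P_n)\big)\to\PP(E)\,\EE f\Big(\sum_{j=1}^\infty\vr^{-j}Z_j,\ Z\Big).
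\]
The series converges absolutely a.s., since $\EE|Z_1|<\infty$. By approximation, the relation extends to all $E\in\cF_\infty$. Step 1 and Theorem \ref{tools} now give (ii). The same argument without the third variable gives the convergence in (i).
\proofend

\section{Proof of Theorem \ref{cons}}

Lemma \ref{exist} gives $\hB_n\to B$ a.s. If $C=0$, then \eqref{A0} gives $\hA_n\to\chi(B)\cA=A$ a.s.

Let $C>0$, and suppose that $(\hA_n)$ is tight. Then $(\hcA_n)$ is tight as well. By \eqref{resample} and \eqref{beta}, so is $(X_n-X_n')/n$. By Lemma \ref{symm}, $m_nH(\theta/n)$ is bounded for some $\theta\in(0,1)$. However, by Lemma \ref{LemH},
\[
m_nH(\theta/n)\geq H(1)\theta^2m_n/n^2\to\infty ,
\]
a contradiction.
\proofend

\section{Proof of Theorem \ref{sub}}\label{sec_pfsub}

All limits in this section are taken along the given subsequence. The assertion depends only on the law of $(X_k)_{k\geq0}$, so we may use the construction of Lemma \ref{rep}.

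Since $m_nH(1/d_n)$ is bounded, $d_n\to\infty$. Since $H(\lambda)\geq H(1)\lambda^2$ for $\lambda\leq1$, the sequence $m_n/d_n^2$ is bounded. As $m_n$ grows exponentially, we have
\begin{equation}\label{dn}
n^2/d_n\to0,\qquad \vr_n:=d_nv(1/d_n)\to\vr .
\end{equation}
Define the L\'evy processes
\[
L_n(t):=\frac{S(m_nt)-\vr_nm_nt}{d_n},\qquad t\geq0 .
\]

{\sl Step 1 (convergence in distribution of $L_n$):}
The derivative of $y\mapsto v(y/d_n)/y$ is $-H_*(y/d_n)/y^2$. Hence, by Lemma \ref{LemH} and bounded convergence, for $\theta>0$,
\[
\log\EE\ee^{-\theta L_n(1)}=m_n\big(\theta v(1/d_n)-v(\theta/d_n)\big)
=\theta\int_1^\theta m_nH_*(y/d_n)\,\frac{\dd y}{y^2}\to\Psi_K(\theta).
\]
For $0<\theta<\delta<1$,
\begin{equation}\label{Psi0}
|\Psi_K(\theta)|\leq K(\delta)+\theta K(1)/\delta,
\end{equation}
so $\Psi_K(0+)=0$.

Let $\pi$ be a vague limit point of the laws of $L_n(1)$. The function $\ee^{-\theta y}$ vanishes at $+\infty$, and $\EE\ee^{-2\theta L_n(1)}$ is bounded in $n$. Therefore $\int\ee^{-\theta y}\,\pi(\dd y)=\ee^{\Psi_K(\theta)}$ for all $\theta>0$. Letting $\theta\downarrow0$ shows that $\pi$ is a probability measure. It is determined by this transform, so $L_n(1)$ converges in distribution to $\pi$, and $\pi$ is infinitely divisible.

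Let $L$ be a L\'evy process with $L(1)$ distributed as $\pi$. It has exponent $\Psi_K$ \cite[Theorem 25.17]{Sat}. For L\'evy processes, convergence in distribution at time $1$ implies convergence in distribution in the Skorokhod space $\mathbb D$ of c\`adl\`ag functions on $[0,\infty)$ \cite[Corollary VII.3.6]{JS}. Thus $L_n\to L$ in distribution in $\mathbb D$.

{\sl Step 2 (the convergence is mixing):}
Fix $u>0$, and let $\cG_u$ be as in Appendix \ref{app_rep}. The process $L_n^u(t):=L_n(t)-L_n(t\wedge\frac u{m_n})$ is independent of $\cG_u$, and
\[
\sup_{t\geq0}|L_n(t)-L_n^u(t)|\leq\frac{S(u)+\vr_nu}{d_n}\to0\qquad\text{a.s.}
\]
Hence $\EE(\mathbf 1_Ef(L_n))\to\PP(E)\EE f(L)$ for $E\in\cG_u$ and bounded continuous $f$ on $\mathbb D$. Every event of $\cF_\infty$ can be approximated in probability by events of $\bigcup_u\cG_u$. So $L_n\to L$ mixing, with $L$ independent of $\cF_\infty$. By Corollary \ref{sums} and Theorem \ref{tools},
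\begin{equation}\label{pair}
(L_n,\bx^n)\to(L,\bx)\quad\text{stably in }\mathbb D\times\ell_1,\qquad\text{where }\bx:=(w\vr^{-j})_{j\geq1}.
\end{equation}

{\sl Step 3 (evaluation at the random times):}
For $f\in\mathbb D$ and a nonnegative sequence $y\in\ell_1$, put $t_j(y):=\sum_{i>j}y_i$ for $j\geq0$, and
\[
F_0(f,y):=f(t_0(y)),\qquad F_1(f,y):=\sum_{j=1}^\infty y_j\big(f(t_{j-1}(y))-f(t_j(y))\big).
\]
Both maps are continuous at $(f,y)$ if $f$ is continuous at every $t_j(y)$. Indeed, let $(f_n,y^n)\to(f,y)$. Then $f_n(t_j(y^n))\to f(t_j(y))$ for each $j$. Moreover, the functions $f_n$ are uniformly bounded on compact intervals, and the tails of the sequences $y^n$ are uniformly small in $\ell_1$.

The process $L$ has no fixed discontinuities and is independent of $w$. So it is a.s.\ continuous at all the points $t_j(\bx)=w\vr^{-j}/(\vr-1)$. By \eqref{pair} and Theorem \ref{tools},
\[
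(F_0,F_1)(L_n,\bx^n)\to\Big(L\Big(\frac w{\vr-1}\Big),\ wY(L,w)\Big)\qquad\text{stably.}
\]

Now let $\varepsilon_k:=X_k-\vr_nX_{k-1}$ for $1\leq k\leq n$. By Lemma \ref{rep},
\[
\varepsilon_k=d_n\big(L_n(T_k/m_n)-L_n(T_{k-1}/m_n)\big)+I_k .
\]
Since $t_j(\bx^n)=T_{n-j}/m_n$ for $0\leq j\leq n$, we obtain
\[
\frac{\sum\varepsilon_k}{d_n}=F_0(L_n,\bx^n)+\frac{\sum I_k}{d_n},\qquad
\frac{\sum\varepsilon_kX_{k-1}}{m_nd_n}=F_1(L_n,\bx^n)+\frac{\sum I_kX_{k-1}}{m_nd_n}.
\]
By the strong law of large numbers, $\sum I_k=O(n)$ a.s. Also $\sum I_kX_{k-1}\leq T_n\sum I_k$. By \eqref{dn} and Corollary \ref{sums}, both remainder terms tend to $0$ a.s. Therefore
\begin{equation}\label{UR}
\Big(\frac{\sum\varepsilon_k}{d_n},\ \frac{\sum\varepsilon_kX_{k-1}}{m_nd_n}\Big)\to\Big(L\Big(\frac w{\vr-1}\Big),\ wY(L,w)\Big)\qquad\text{stably.}
\end{equation}

{\sl Step 4 (the estimators):}
By \eqref{err} with $r=\vr_n$,
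\begin{align*}
\frac{m_n}{d_n}(\hr_n-\vr_n)&=\frac{m_n^2}{D_n}\Big(\frac{\sum\varepsilon_kX_{k-1}}{m_nd_n}-\frac1n\cdot\frac{T_n}{m_n}\cdot\frac{\sum\varepsilon_k}{d_n}\Big),\\
\frac n{d_n}\hcA_n&=\frac{\sum\varepsilon_k}{d_n}-\frac{T_n}{m_n}\cdot\frac{m_n}{d_n}(\hr_n-\vr_n).
\end{align*}
By \eqref{UR}, Corollary \ref{sums} and Theorem \ref{tools}, this pair converges stably to
\[
\Big(\frac{\vr^2-1}w\,Y(L,w),\ \ L\Big(\frac w{\vr-1}\Big)-(\vr+1)Y(L,w)\Big).
\]
Finally, $\hr_n\to\vr$ a.s.\ and $\vr_n\to\vr$. Hence, almost surely,
\[
\hB_n-B_n=\big(\vr^{-1}+o(1)\big)(\hr_n-\vr_n),\qquad \hA_n=\big(\chi(B)+o(1)\big)\hcA_n .
\]
Since $nA/d_n\to0$, we conclude that $\bD_n\to\bxi(L,w)$ stably.
\proofend

\appendix
\bigskip\noindent{\bf\Large Appendices}

\section{Stable convergence}\label{app_stable}

Let $\zeta_n$ and $\zeta$ take values in a separable metric space, where $\zeta$ may be defined on an extension of the probability space. We say that $\zeta_n\to\zeta$ \emph{stably} if
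\[
\EE(\mathbf 1_Ef(\zeta_n))\to\EE(\mathbf 1_Ef(\zeta))
\]
for every $E\in\cF_\infty$ and every bounded continuous $f$. Bounded Lipschitz functions suffice. The sequence determines the conditional law of $\zeta$ given $\cF_\infty$ almost surely. The convergence is \emph{mixing} if $\zeta$ is independent of $\cF_\infty$.

\begin{Thm}[H\"ausler and Luschgy {\cite[Theorem 3.18]{HL}}]\label{tools}
Suppose that $\zeta_n\to\zeta$ stably.
\begin{itemize}
\item[\rm(a)] If the distance between $\zeta_n$ and $\zeta_n'$ tends to $0$ in probability, then $\zeta_n'\to\zeta$ stably.
\item[\rm(b)] If $\eta_n\to\eta$ in probability in a separable metric space and $\eta$ is $\cF_\infty$-measurable, then $(\zeta_n,\eta_n)\to(\zeta,\eta)$ stably.
\item[\rm(c)] If $F$ is a Borel map that is a.s.\ continuous at $\zeta$, then $F(\zeta_n)\to F(\zeta)$ stably.
\end{itemize}
\end{Thm}

\section{Representation of the observations by a subordinator}\label{app_rep}

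Let $X_0$, the subordinator $S$, and copies $I_1,I_2,\ldots$ of $I$ be independent. Let $(\cG_u)_{u\geq0}$ be the usual augmentation of the filtration generated by $X_0$, all the $I_k$, and $S(t)$, $t\leq u$. Then $S$ is a L\'evy process with respect to $(\cG_u)$.

\begin{Lem}\label{rep}
Put $T_0:=0$ and, recursively,
\[
T_k:=T_{k-1}+X_{k-1},\qquad X_k:=S(T_k)-S(T_{k-1})+I_k,\qquad k\geq1 .
\]
Then $(X_k)_{k\geq0}$ has the law of the CBI process observed at integer times.
\end{Lem}

\noindent{\bf Proof.}
Suppose that $T_{k-1}$ is a stopping time and that $X_0,\ldots,X_{k-1}$ are $\cG_{T_{k-1}}$-measurable. This holds for $k=1$. Then $T_k\geq T_{k-1}$ is $\cG_{T_{k-1}}$-measurable, so it is a stopping time, and $X_k$ is $\cG_{T_k}$-measurable. By induction, the supposition holds for all $k$. The strong Markov property of $S$ gives
\[
\EE\big(\ee^{-\lambda(S(T_k)-S(T_{k-1}))}\,\big|\,\cG_{T_{k-1}}\big)=\ee^{-X_{k-1}v(\lambda)} .
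\]
The variables $X_0,\ldots,X_{k-1}$ and $S(T_k)-S(T_{k-1})$ are functions of $(X_0,S,I_1,\ldots,I_{k-1})$, so $I_k$ is independent of them. Hence $\EE(\ee^{-\lambda X_k}\,|\,\cF_{k-1})=h(\lambda)\ee^{-X_{k-1}v(\lambda)}$, which is the required transition law.
\proofend

\end{document}
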